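\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\GLMC}{\textnormal{\textsc{Global Label Min-Cut}}}

\title{\bfseries A Short Proof of the Exponent-Tight Lower Bound for Global Label Min-Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an undirected graph with $n$ vertices whose edges carry $p$ labels. Wang, Wang, and Wang proved that the Exponential Time Hypothesis (ETH) excludes algorithms for \GLMC{} with running time
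\[
  (np)^{o(\log n)}\poly(|E|),
\]
even on simple graphs. We give a short, self-contained proof. A single deterministic construction turns any $3$-CNF formula on $N$ variables into a simple edge-labeled graph with $2^{\Theta(\sqrt N)}$ vertices and labels. The proof needs neither the Sparsification Lemma nor an intermediate problem, and its only algebraic ingredient is a Vandermonde matrix of order at most three. The lower bound for randomized algorithms follows from the same construction.
\end{abstract}

\section{Introduction}

\subsection{Background}
Links of a network that depend on one resource tend to fail together~\cite{Coudert2007}. This is modeled by giving such links a common label and charging a cut once for each label that it meets. \GLMC, also called Hedge Cut, asks for a cheapest nontrivial cut under this cost.

Ghaffari, Karger, and Panigrahi~\cite{Ghaffari2017} solved the problem in randomized time $n^{O(\log\operatorname{OPT})}$, where $\operatorname{OPT}$ is the optimum cost. Fomin et al.~\cite{Fomin2025} later showed that it is fixed-parameter tractable with parameter $\operatorname{OPT}$. In the other direction, Jaffke et al.~\cite{Jaffke2023} reduced Partitioned Subgraph Isomorphism to the problem and excluded time $(np)^{o(\log n/(\log\log n)^2)}$ under ETH.

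Wang, Wang, and Wang~\cite{Wang2026} removed the factor $(\log\log n)^2$. Their proof sparsifies a formula and passes to Multicolored Clique. It then builds one verifier for the choice of one vertex per color class and another for adjacency. The two are combined by a product operation on partition lattices, and a last reduction makes the resulting multigraph simple. This is the closest earlier work, and we know of no other proof of the tight bound.

\subsection{Our Contributions}
We give a new proof of the following two results of~\cite{Wang2026}.

\begin{theorem}\label{thm:main}
If ETH holds, then \GLMC{} with $n$ vertices and $p$ labels cannot be solved deterministically in time
\[
  (np)^{o(\log n)}\poly(|E|),
\]
even on simple graphs.
\end{theorem}

\begin{corollary}\label{cor:random}
If the randomized ETH holds, then the same running time is impossible for bounded-error randomized algorithms, even on simple graphs.
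\end{corollary}

Our instances satisfy $p\le n^2$, so the algorithm of~\cite{Ghaffari2017} solves them in time $n^{O(\log n)}$. The exponent in Corollary~\ref{cor:random} thus has the right order.

In our reduction, a label assigns values to a block of about $\sqrt N$ variables, and a vertex stores a set of blocks together with a weighted sum of their values. Three observations shorten the argument.
\begin{enumerate}
  \item A sum over at most three blocks determines its terms. Clauses can therefore be enforced by omitting vertices, and the second verifier, the product, and the partition lattices are not needed. The number of clauses does not enter the size bound, so sparsification and Multicolored Clique are not needed either.
  \item Sums are taken over the integers. Two values for one block then generate an infinite walk, which no finite set contains. This replaces the choice of a prime modulus and the count of residues.
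  \item Every step that leaves the set of retained vertices is redirected into one clique with private labels. This makes the graph simple from the start.
\end{enumerate}

Several ingredients are borrowed. Jaffke et al.~\cite{Jaffke2023} introduced the idea that two labels of one class connect the graph through the difference of their shifts. They also attached unwanted vertices to a common root and identified the scale $2^{O(\sqrt N)}$. Vertices consisting of a subset and an additive state, the shift edges between them, and the use of cliques with private labels come from~\cite{Wang2026}. Grouping variables into blocks is standard, and so is recovering a few terms from power sums, as in the decoding of BCH codes~\cite{MacWilliams1977}. Our contribution is to let the one shift structure check the clauses as well as the selection.

Manuscripts released by OpenAI and Anthropic in October 2026 claim to refute ETH; see~\cite{MIT2026} for an account. We make no use of them. If they are correct, the hypotheses of the two statements above are false, but the reduction (Theorems~\ref{thm:correct} and~\ref{thm:size}) is unconditional. Remark~\ref{rem:weak} records what it gives under a weaker hypothesis.

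\subsection{Organization}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:states} encodes satisfying assignments as closed sets of states, and Section~\ref{sec:reduction} turns closed sets into cuts. Section~\ref{sec:bound} derives the lower bounds, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}
We write $[k]=\{1,\ldots,k\}$ and $\log=\log_2$. For a vertex set $U$, let $\delta(U)$ be the set of edges with exactly one end in $U$.

\begin{problem}[\GLMC]
Given an undirected multigraph $G=(V,E)$, a labeling $\chi:E\to[p]$, and a budget $b\in\{0,\ldots,p\}$, decide whether some set $\varnothing\ne U\subsetneq V$ has \emph{cost} $|\chi(\delta(U))|$ at most $b$.
\end{problem}

As in~\cite{Wang2026}, the bound $(np)^{o(\log n)}$ stands for $(np)^{h(n,p)}$, where for each $\varepsilon>0$ we have $h(n,p)\le\varepsilon\log n$ for all sufficiently large $n$ and all $p$.

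A $3$-CNF formula has at most three literals per clause. We discard repeated clauses, so a formula on $N$ variables has $O(N^3)$ clauses. ETH~\cite{Impagliazzo2001} states that, for some $c>0$, no deterministic algorithm decides the satisfiability of such formulas in time $O(2^{cN})$. The randomized ETH~\cite{Dell2014} states the same for algorithms with error probability at most $1/3$. We use only that these hypotheses exclude time $2^{o(N)}$.

\section{Selection Validity and Clause Verification}\label{sec:states}
Let $F$ be a $3$-CNF formula on $N\ge2$ variables, and put $k=\lceil\sqrt N\rceil\ge2$. After adding unused variables, split the variables into blocks $B_1,\ldots,B_k$ of size $k$. Through its binary digits, an element of
\[
  A=\{0,1,\ldots,2^k-1\}
\]
specifies a truth assignment to a block. For $S\subseteq[k]$, a tuple $x=(x_i)_{i\in S}\in A^S$ is thus an assignment to $\bigcup_{i\in S}B_i$. Call $x$ \emph{admissible} if it satisfies every clause whose variables all lie in this union.

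\subsection{The State Space}
A \emph{state} is a pair $(S,t)$ with $S\subseteq[k]$ and $t\in\mathbb Z^3$. Put $v_i=(1,i,i^2)$, and define the state of a tuple $x\in A^S$ by
\[
  \sigma(x)=\Bigl(S,\ \sum_{i\in S}x_iv_i\Bigr).
\]
Each coordinate of this sum lies between $0$ and $D=k^32^k$. We retain the finite set of states
\begin{align*}
  W={}&\bigl\{\sigma(x): |S|\le3,\ x\in A^S\text{ is admissible}\bigr\}\\
      &\cup\bigl\{(S,t): |S|\ge4,\ t\in\{0,\ldots,D\}^3\bigr\}.
\end{align*}

\begin{lemma}[Small States Check the Clauses]\label{lem:decode}
Let $|S|\le3$ and $x\in A^S$. If $\sigma(x)\in W$, then $x$ is admissible.
\end{lemma}

\begin{proof}
We have $\sigma(x)=\sigma(y)$ for some admissible $y\in A^S$, so $\sum_{i\in S}(x_i-y_i)v_i=0$. The vectors $v_i$, $i\in S$, are linearly independent, because their first $|S|$ coordinates form a Vandermonde matrix with distinct nodes. Hence $x=y$.
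\end{proof}

\subsection{Moves and Closed Sets}
Let $\Lambda=[k]\times A$. For $(i,a)\in\Lambda$, define a \emph{move} on the set of all states by
\[
  \tau_{i,a}(S,t)=
  \begin{cases}
    (S\cup\{i\},\ t+av_i), & i\notin S,\\
    (S\setminus\{i\},\ t-av_i), & i\in S.
  \end{cases}
\]
Each move is its own inverse and has no fixed point. A set $U$ of states is \emph{closed} under a move if the move maps $U$ into $U$.

\begin{lemma}[Closed Sets Encode Satisfying Assignments]\label{lem:closed}
The formula $F$ is satisfiable if and only if some nonempty set $U\subseteq W$ is closed under $\tau_\lambda$ for at least $k$ elements $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $x\in A^{[k]}$ satisfies $F$, and let $U=\{\sigma(x|_S):S\subseteq[k]\}$. Every restriction $x|_S$ is admissible, so $U\subseteq W$. For $i\notin S$, the move $\tau_{i,x_i}$ exchanges $\sigma(x|_S)$ and $\sigma(x|_{S\cup\{i\}})$. Hence $U$ is closed under the $k$ moves $\tau_{i,x_i}$.

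Conversely, let $\varnothing\ne U\subseteq W$ be closed under at least $k$ moves, and fix $(S_0,t_0)\in U$. Suppose that two of these moves are $\tau_{i,a}$ and $\tau_{i,a'}$ with $a\ne a'$. Their composition acts by
\[
  \tau_{i,a'}\bigl(\tau_{i,a}(S_0,t)\bigr)=\bigl(S_0,\ t\pm(a-a')v_i\bigr),
\]
where the sign depends only on whether $i\in S_0$. Iterating from $(S_0,t_0)$ gives infinitely many elements of the finite set $U$, which is impossible. The moves are therefore $\tau_{1,x_1},\ldots,\tau_{k,x_k}$ for some $x\in A^{[k]}$.

Starting from $(S_0,t_0)$, apply $\tau_{i,x_i}$ once for each $i\in S_0$. We reach a state $(\varnothing,t)\in U$, and the definition of $W$ forces $t=0$. Now take any clause of $F$, and let $S$ index the at most three blocks that contain its variables. Starting from $(\varnothing,0)$, apply $\tau_{i,x_i}$ once for each $i\in S$. We reach $\sigma(x|_S)$, which therefore lies in $U\subseteq W$. By Lemma~\ref{lem:decode}, $x$ satisfies the clause.
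\end{proof}

\section{The Reduction to Simple Graphs}\label{sec:reduction}
Put $L=|\Lambda|=k2^k$, and let $Z=\{z_\lambda:\lambda\in\Lambda\}$ be a set of new vertices. The graph $G$ has vertex set $W\cup Z$ and the following edges.
\begin{enumerate}[label=(\roman*)]
  \item For each $\lambda\in\Lambda$ and each unordered pair $\{w,\tau_\lambda(w)\}\subseteq W$, one edge with label $\lambda$ joins the two states.
  \item For each $\lambda\in\Lambda$ and each $w\in W$ with $\tau_\lambda(w)\notin W$, one edge with label $\lambda$ joins $w$ to $z_\lambda$.
  \item The set $Z$ is a clique, and each of its edges has a new label of its own.
\end{enumerate}
The budget is $b=L-k$.

The graph $G$ is simple. Indeed, an edge of type (i) has ends $(S,t)$ and $(S\cup\{i\},t+av_i)$ with $i\notin S$, and these determine its label $(i,a)$. The label of an edge of type (ii) is determined by its end in $Z$. Edges of different types have different numbers of ends in $Z$.

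\begin{theorem}[Correctness]\label{thm:correct}
The formula $F$ is satisfiable if and only if $G$ has a nontrivial cut of cost at most $b$.
\end{theorem}

\begin{proof}
A cut that splits $Z$ contains at least $L-1>b$ edges of the clique, all with different labels. So a nontrivial cut of cost at most $b$ has a side $U$ with $\varnothing\ne U\subseteq W$.

Consider any nonempty $U\subseteq W$. No edge of the clique lies in $\delta(U)$. For $\lambda\in\Lambda$, each $w\in U$ is incident with exactly one edge labeled $\lambda$. Its other end is $\tau_\lambda(w)$ if this state lies in $W$, and is $z_\lambda\notin U$ otherwise. Thus $\lambda$ is absent from $\delta(U)$ exactly when $U$ is closed under $\tau_\lambda$, and the cost of $U$ is
\[
  L-\bigl|\{\lambda\in\Lambda: U\text{ is closed under }\tau_\lambda\}\bigr|.
\]
The theorem now follows from Lemma~\ref{lem:closed}.
\end{proof}

\begin{theorem}[Size and Construction Time]\label{thm:size}
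The instance satisfies
\[
  2^{\sqrt N}\le n\le 2^{O(\sqrt N)},\qquad p\le n^2,\qquad |E|\le n^2,
\]
and it can be constructed deterministically in time $2^{O(\sqrt N)}$.
\end{theorem}

\begin{proof}
We have $2^k\le L\le n\le L+2^k(D+1)^3=2^{O(k)}$ and $p=L+\binom L2\le L^2\le n^2$. Since $G$ is simple, $|E|\le n^2$.

To list $W$, test each of the $O(k^32^{3k})$ tuples on at most three blocks against the clauses of $F$, and then add the states with $|S|\ge4$. To list the edges, evaluate $\tau_\lambda(w)$ for all $\lambda\in\Lambda$ and $w\in W$, and add the clique. All of this takes time $2^{O(k)}$.
\end{proof}

\section{The Conditional Lower Bound}\label{sec:bound}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:random}]
Suppose that some algorithm solves \GLMC{} on simple graphs in time $T=(np)^{o(\log n)}\poly(|E|)$. Given $F$, construct $G$ and run the algorithm once with budget $b$. By Theorem~\ref{thm:size}, $\log n=\Theta(\sqrt N)$ and $np\le n^3$, so
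\[
  \log T\le o(\log n)\cdot3\log n+O(\log n)=o(N).
\]
The construction itself takes time $2^{O(\sqrt N)}$. By Theorem~\ref{thm:correct}, we have decided the satisfiability of $F$ in time $2^{o(N)}$. If the algorithm is deterministic, this contradicts ETH. If it is randomized, our procedure has the same error probability, which contradicts the randomized ETH.
\end{proof}

\begin{remark}[A weaker hypothesis]\label{rem:weak}
Weak ETH states that $3$-SAT has no $O(2^{N^{1-\varepsilon}})$-time algorithm for any $\varepsilon>0$; it is equivalent to the Satisfiability Hypothesis of Stearns and Hunt~\cite[Section~2]{MIT2026}. For fixed $0<\varepsilon<1$, the calculation above turns running time $(np)^{O((\log n)^{1-\varepsilon})}\poly(|E|)$ on simple graphs into running time $2^{O(N^{1-\varepsilon/2})}$ for $3$-SAT. Weak ETH therefore excludes the former.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
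The exponent-tight lower bound for \GLMC{} follows from one direct reduction from $3$-SAT to simple graphs. A cheap cut is a set of states closed under $k$ moves. Finiteness of this set forces one move per block, the state $(\varnothing,0)$ fixes the origin of the sums, and the states on at most three blocks check the clauses.

\end{document}
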